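# Vacuum energy linear in the Hubble rate in a QCD-like system.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inflation driven by the topological sectors of a gauge theory rests on the conjecture that the $\theta$-dependent vacuum energy contains a positive term linear in the Hubble rate $H$. We derive such a term, with its coefficient, in a four-dimensional expanding universe. The theory is weakly coupled "deformed QCD" with gauge group $SU(N)$ and one periodic comoving direction of proper length $L$. The expansion multiplies the tunnelling rate and the topological susceptibility by $1-\frac{11}{48}NLH(t)$. The effect comes from the trace anomaly acting on the Coulomb field of the monopoles, and it needs no slow-roll condition. It holds when $H$ is well above the Debye mass of the monopole gas, as is always the case at early times in de Sitter space. Below the Debye mass the correction is quadratic, and we compute it too. The self-sustained de Sitter solution suggested by the linear law lies outside the range of that law, so at weak coupling this energy cannot drive inflation by itself.

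## I. Introduction. Motivation.

A de Sitter phase is usually attributed to the potential of a scalar field. Zhitnitsky [1] proposed instead that it arises from tunnelling between the topological sectors of a confining gauge theory. His argument has three assumptions. The first is that such a theory exists, with a high scale $\Lambda$. The second, due to Zeldovich [2], is that only the difference $\Delta E$ from the flat-space energy gravitates. The third is that the tunnelling energy, called "strange" in [1], obeys

$$\Delta E= c\,H\Lambda^3,\qquad c>0. \tag{1}$$

The Friedmann equation then has an attractor with $H\sim G\Lambda^3$.

The third assumption is the disputed one, since a local covariant effective action gives only even powers of $H$ [3]. A linear term had been suggested earlier by Schützhold [4], who attributed it to the trace anomaly, and by Klinkhamer and Volovik [5]. Ref. [1] lists four steps that would decide the matter in deformed QCD: find the monopoles in the expanding background, compute their measure, construct the dual action, and rewrite it with auxiliary fields. It leaves these steps open and offers an estimate instead.

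Linear terms have been reported for static systems, namely a finite box [6] and $\mathbb H^3\times S^1$ [7], the latter by semiclassical methods at strong coupling. The law was assumed for $S^3\times S^1$ in [8]. The recent applications to dark energy [9, 10] still treat (1) as a conjecture, and [9] names the lack of monopole solutions in de Sitter space as a main obstacle. We know of no controlled derivation of (1) for a monopole gas in an expanding universe.

Here we carry out the four steps in a spatially flat Friedmann–Lemaître–Robertson–Walker (FLRW) universe with one periodic direction. Let $g$ be the gauge coupling, $\zeta$ the monopole fugacity and $m$ the Debye mass, which is exponentially smaller than $1/L$. When $H\gg m/g^2$ and $HL$ is small, we find

$$\Delta E=\frac{11}{48}\,N^2\zeta\,H(t)\cos\frac\theta N,\qquad \zeta\sim\Lambda^3(NL\Lambda)^{2/3}. \tag{2}$$

The $\theta$-dependent part of the energy density obeys the same law, with $11/48$ replaced by $121/336$ in de Sitter space. For $H\ll m$ both shifts are of order $mH^2/L$.

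The mechanism is simple. A monopole has action $S_0\propto 1/g^2$, and a fraction of order $NL/r$ of it is stored in the Coulomb field beyond the distance $r$. In one Hubble time the running coupling changes by a fraction of order $1/S_0$. The field at $r\sim1/H$ therefore shifts the action by an amount of order $NLH$, in which the coupling cancels. Screening removes this field when $m\gg H$.

Section II collects the flat-space input, and Section III carries out the four steps. Section IV derives the linear law in real time. Section V treats screening and the Friedmann equation. Appendix A proves an error bound, and Appendix B solves the geometry used for the estimate in [1].

## II. The "strange" energy in deformed QCD

Deformed QCD is $SU(N)$ Yang–Mills theory on a spatial circle of length $L$, with action $\frac1{2g^2}\int{\rm tr}F^2$ and a $\theta$ term. An added term $\int d^3x\,L^{-3}P[\Omega]$ holds the holonomy $\Omega$ at its center-symmetric value. We keep $N$ and $|\theta|<\pi$ fixed, and use the following known results for $NL\Lambda\ll1$ [11–14].

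With $g$ evaluated at the scale $1/NL$, define

$$S_0=\frac{8\pi^2}{g^2N},\qquad \gamma\equiv\frac{d\ln g^2}{d\ln L}=\frac{11}{3S_0}\left[1+O(g^2)\right]. \tag{3}$$

The vacuum is a dilute gas of $N$ types of monopoles, each with action $S_0$ and topological charge $1/N$, and of their antimonopoles. The magnetic charges are the simple and affine roots $\alpha_i$, with $\alpha_i^2=2$. The only light fields are $N-1$ dual photons, with Euclidean Lagrangian

$$\mathcal L=\frac{f^2}2(\nabla\boldsymbol\sigma)^2-\zeta\sum_{i=1}^N\cos\Big(\alpha_i\cdot\boldsymbol\sigma+\frac\theta N\Big),\qquad f^2=\frac{g^2}{8\pi^2L}. \tag{4}$$

Normalizations of $f^2$ differ in the literature. Ours is fixed by equating $\alpha_i^2/4\pi f^2r$ to the Coulomb action $4\pi L/g^2r$ of two like monopoles.

The fugacity satisfies

$$\ln(\zeta L^3)=-S_0+O(\sqrt{S_0}),\qquad \frac{d\ln(\zeta L^3)}{d\ln L}=\frac{11}3+O(g). \tag{5}$$

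The errors allow for the mass of the holonomy, which moves the monopoles slightly off the self-dual limit. We will not need the prefactor of $\zeta$.

Expanding (4) about $\boldsymbol\sigma=0$ gives the Debye masses and, with (3), a leading-order sum rule:

$$m_j^2=\frac{4\zeta}{f^2}\cos\frac\theta N\,\sin^2\frac{\pi j}N,\qquad \gamma\sum_{j=1}^{N-1}m_j^2=\frac{22}3N^2L\,\zeta\cos\frac\theta N. \tag{6}$$

Their common magnitude is $m\sim\Lambda(NL\Lambda)^{5/6}$. Here and in (2) we omit factors that vary more slowly than any power of $L$. The $W$ bosons, Kaluza–Klein modes, holonomy fluctuations and correlated monopole pairs all have ranges below a length $\ell$, equal to $L$ times a fixed power of $1/g$. Thus $m\ell$ is exponentially small.

We study two quantities. The first is

$$E=-\frac\zeta L\sum_i\Big\langle\cos\Big(\alpha_i\cdot\boldsymbol\sigma+\frac\theta N\Big)\Big\rangle. \tag{7}$$

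At $\theta=0$ it is minus the number of tunnelling events per unit four-volume, which is how [1] interprets the strange energy. The second is $\rho$, the part of the energy density that vanishes with $\zeta$. It carries all the $\theta$ dependence of the source in the Friedmann equation.

In flat space both equal $-(N\zeta/L)\cos(\theta/N)$ at leading order, but they respond differently to expansion. The symbol $\Delta$ denotes the difference from flat space at the same $L$.

## III. Monopoles in the expanding universe

We take the background

$$ds^2=a^2(\eta)\left(-d\eta^2+dx^2+dy^2+dz^2\right),\qquad z\equiv z+L_0,\qquad L=aL_0. \tag{8}$$

It is locally an isotropic FLRW universe, and it is locally de Sitter space for $a=-1/H\eta$. A prime denotes $d/d\eta$, so that $a'/a=aH$, and $\epsilon=-\dot H/H^2$.

### A. Classical solutions and their measure

Consider first a Euclidean metric $e^{2w(\mathbf x)}\delta_{\mu\nu}$, with $w$ independent of $z$. The Yang–Mills action is Weyl invariant. So is the deformation, because the three-dimensional volume element and $L^3$ scale in the same way. Hence the flat-space monopoles are exact solutions for every $w$, with unchanged holonomy and charges. This is the first step, and it works because the circle expands with the other directions.

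The measure depends on $w$ through the trace anomaly, which replaces $\Lambda$ by $e^{w}\Lambda$. At one loop the effective action of a gauge field changes by [15]

$$\delta S=-\frac{11N}{24\pi^2}\int d^4x\;w(\mathbf x)\,\tfrac12{\rm tr}F_{\mu\nu}^2. \tag{9}$$

For a monopole at $\mathbf x_0$, write $w=w(\mathbf x_0)+[w-w(\mathbf x_0)]$. The first piece gives $-\frac{11}3w(\mathbf x_0)$, which just evaluates the flat fugacity at the local proper length $L$.

In the second piece, the region $r\lesssim\ell$ gives a local term proportional to $\nabla^2w$, by spherical symmetry. For $\ell\ll r\ll1/m$ only the magnetic field survives, and $\frac12{\rm tr}F^2=1/2r^4$. If $w$ varies on scales in this range, the tail contributes

$$\delta S_{\rm tail}=\frac{11NL_0}{48\pi^2}\;{\rm P}\!\!\int d^3x\,\frac{w(\mathbf x_0)-w(\mathbf x)}{|\mathbf x-\mathbf x_0|^4}=\frac{11NL_0}{48}\sqrt{-\nabla^2}\;w(\mathbf x_0). \tag{10}$$

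We used $\int d^3x\,(1-\cos\mathbf p\cdot\mathbf x)/r^4=\pi^2|\mathbf p|$. This is the second step.

For $w=\ln a(\eta)$, the retarded continuation of $|\mathbf p|$ is $d/d\eta$. The weight $e^{-\delta S_{\rm tail}}$ then becomes $1-\frac{11}{48}NLH$. This argument concerns one monopole and relies on a continuation. Section IV obtains the same factor for the interacting gas, directly in real time.

### B. Dual action and auxiliary fields

For $H\ell\ll1$ we integrate out all physics at distances below $\ell$. The result is a local, covariant three-dimensional action for $\boldsymbol\sigma$, in which $L$ is a background scalar. No scalar can be formed with one derivative. The mixing $\partial L\cdot\partial\boldsymbol\sigma$ is forbidden by the $\mathbb Z_N$ symmetry that permutes the $\alpha_i$. Matching to (4) therefore fixes

$$S=\int d\eta\,d^2x\left\{\frac Z2\left[\boldsymbol\sigma'^2-(\nabla\boldsymbol\sigma)^2\right]+a^3\zeta\sum_i\cos\Big(\alpha_i\cdot\boldsymbol\sigma+\frac\theta N\Big)\right\},\qquad Z=af^2. \tag{11}$$

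Here $f$ and $\zeta$ are the flat-space functions of $L(\eta)$, up to relative corrections $O(H^2\ell^2)$. This is the third step. The tail (10) is not part of $\zeta$, and must reappear from the fluctuations of $\boldsymbol\sigma$.

For the fourth step one replaces $\theta$ by $\theta-b$ and adds $-\frac{i}{4\pi N}\int\sqrt{g_3}\;b\,\nabla^2\phi$ to the Euclidean action. This is the covariant form of the construction in [1]. Integrating over $\phi$ imposes $\nabla^2b=0$, whose decaying solution is $b=0$, and we recover (11). The auxiliary fields thus add no dependence on $H$. Any linear term must come from $\boldsymbol\sigma$, which the estimate in [1] sets to zero.

## IV. The linear correction in an FLRW universe

### A. Reduction to a single function

We take the $\mathbb Z_N$-symmetric state, with $\langle\boldsymbol\sigma\rangle=0$. The renormalized $\langle\boldsymbol\sigma^2\rangle$ will turn out to be of order $LH$ or $m/f^2$. Both are small, so the Gaussian approximation to (11) is the leading term of a controlled expansion.

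For each mass eigenstate put $u=\sqrt Z\sigma_j$, $\mu=am_j$ and $A=Z'/Z$. The modes obey

$$u_k''+(k^2-U)u_k=0,\qquad U=\tfrac12A'+\tfrac14A^2-\mu^2. \tag{12}$$

In the background (8) we have $Z=g^2/8\pi^2L_0$. Equations (3), (5) and (6) then give

$$A=\gamma\,aH,\qquad B\equiv\frac{\mu'}\mu=\Big[\frac{11}6+O(g)\Big]aH. \tag{13}$$

Define

$$D_j(\eta)=\int\frac{d^2k}{(2\pi)^2}\Big(|u_k|^2-\frac1{2k}\Big). \tag{14}$$

The subtraction is the Coulomb self-energy already contained in $\zeta$. It is covariant: under point splitting it removes exactly $1/4\pi s$ from $f^2\langle\sigma_j\sigma_j\rangle$, where $s\to0$ is the geodesic distance. Expanding (7) gives

$$E=-\frac{N\zeta}L\cos\frac\theta N+\frac1{2aL}\sum_jm_j^2D_j. \tag{15}$$

The same function determines the energy. Let $\omega^2=k^2+\mu^2$, and define $X=Z|\sigma_k|^2$, $P=Z|\sigma_k'|^2$ and $Y=Z\,{\rm Re}(\bar\sigma_k\sigma_k')$. The equation of motion gives

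$$X'=AX+2Y,\qquad Y'=P-\omega^2X,\qquad P'=-AP-2\omega^2Y.$$

The mode energy $e_k=\frac12(P+\omega^2X)$ therefore satisfies $e_k'=\frac12(\mu^2)'X-\frac14A(X'-AX)'$.

At large $k$,

$$e_k=\frac k2+\frac1k\Big(\frac{\mu^2}4+\frac{A^2}{16}\Big)+O(k^{-3}).$$

The displayed terms renormalize $\zeta$ and local $\theta$-independent couplings. They satisfy the same identity with $X=1/2k$, and there is no logarithmic divergence. Subtracting them and integrating over $k$ gives the energy $\mathcal E_j$ per comoving area, which obeys

$$\mathcal E_j'=\tfrac12(\mu^2)'D_j-\tfrac14A\,(D_j'-AD_j)'. \tag{16}$$

The topological energy density is then

$$\rho=-\frac{N\zeta}L\cos\frac\theta N+\frac1{a^3L}\sum_j\left(\mathcal E_j-\mathcal E_j|_{\mu=0}\right). \tag{17}$$

### B. Tunnelling rate and topological susceptibility

Fix a smooth expansion history with $H>0$ and with bounded derivatives of $\epsilon$ with respect to $\ln a$. We require $0\le\epsilon\le\epsilon_0<1$ in the remote past. De Sitter space and power-law inflation qualify, also when they are followed by a fixed number of e-folds of deceleration. The constants in our error terms depend on the shape of this history.

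Conformal time then extends to $-\infty$. We place its origin after the time of observation, so that $aH|\eta|$ is bounded above and below. The state is the vacuum at $\eta\to-\infty$.

Consider the range

$$m/\gamma\ \ll\ H\ \ll\ L/\ell^2. \tag{18}$$

It is exponentially wide. In de Sitter space, $m\to0$ and $L/\ell^2\to\infty$ as $a\to0$. So (18) holds at all sufficiently early times, however small $H/\Lambda$ is.

In this range $|U|\le\lambda/\eta^2$ throughout the past, with $\lambda=O(\gamma)$. Appendix A proves that

$$D_j(\eta)=\frac18\int_{-\infty}^\eta U\,d\eta_1+R,\qquad|R|\le\frac{2\lambda^2}{|\eta|}\quad\text{for }\lambda\le\frac1{20}. \tag{19}$$

The first term is the linear response familiar from mass quenches [16]. The key point is that the largest term in $U$ is the total derivative $A'/2$, so its integral depends only on the present time. Separating the part that depends on $\mu$, we have

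$$D_j=D^{(0)}+D_j^{(1)},\qquad D^{(0)}=\frac A{16}[1+O(\gamma)],\qquad D_j^{(1)}=-\frac18\int_{-\infty}^\eta\mu^2d\eta_1\,[1+O(\gamma)]. \tag{20}$$

The ratio $D_j^{(1)}/D^{(0)}$ is of order $m^2/\gamma H^2\ll\gamma$. The flat-space value $D_j=-\mu/4\pi$, which must be subtracted, is of relative order $m/\gamma H$. Hence $\Delta D_j=\gamma aH/16$ at leading order. Inserting this in (15) and using (6), we obtain

$$\boxed{\ \Delta E=\frac{11}{48}\,N^2\zeta\,H(t)\cos\frac\theta N\;(1+\delta)\ } \tag{21}$$

where, here and below,

$$\delta=O(g)+O\!\Big(\frac m{\gamma H}\Big)+O\!\Big(\frac{H\ell^2}L\Big). \tag{22}$$

The last error covers both the local corrections to (11) and the non-Gaussian terms. Equation (21) says that the flat value of $E$ is multiplied by $1-\frac{11}{48}NLH$. This agrees with (10), which was computed in the original gauge variables.

The topological density is $q=(\zeta/NL)\sum_i\sin(\alpha_i\cdot\boldsymbol\sigma+\theta/N)$. Its Gaussian average carries the same factor, so

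$$\chi\equiv\frac{\partial\langle q\rangle}{\partial\theta}\Big|_{\theta=0}=\frac\zeta{NL}\Big[1-\frac{11}{48}NLH(t)\,(1+\delta)\Big]. \tag{23}$$

Neither result requires $\epsilon$ to be small.

### C. Energy density

Insert (20) in (16) and keep the terms that depend on $\mu$. Appendix A shows that (20) may be differentiated. At leading order there are two equal contributions,

$$\tfrac12(\mu^2)'D^{(0)}=\tfrac1{32}A(\mu^2)',\qquad-\tfrac14A\,\big(D_j^{(1)}\big)''=\tfrac1{32}A(\mu^2)'.$$

Since $\mathcal E_j\to0$ in the remote past, $\mathcal E_j-\mathcal E_j|_{\mu=0}=\frac1{16}\int A\,d\mu^2$. With (6), (13) and (17) this gives

$$\Delta\rho=\frac{11N^2}{24\,a^4}\cos\frac\theta N\int_{-\infty}^{\eta}aH\,(a^3\zeta)'\,d\eta_1\;(1+\delta). \tag{24}$$

The energy density is thus a positive linear functional of the history of $H$. For constant $\epsilon$ we have $aH\propto a^{1-\epsilon}$ and $a^3\zeta\propto a^{11/3}$, so

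$$\boxed{\ \Delta\rho=\frac{121}{24\,(14-3\epsilon)}\,N^2\zeta\,H\cos\frac\theta N\;(1+\delta)\ } \tag{25}$$

In de Sitter space the coefficient is $121/336$. The sign is the one assumed in (1).

The full energy density also contains perturbative terms. For example, (16) at $\mu=0$ gives $-\gamma^2H^3/96L$ per photon in de Sitter space, and the heavy fields give local terms of order at most $H^2/L^2$. The photon term already exceeds (25) in magnitude. These terms do not depend on $\theta$ and do not involve tunnelling.

## V. Screening and the fate of the de Sitter phase

### A. Hubble rate below the Debye mass

The role of screening can be seen at first order in $w=\ln a$ about flat space. There $\delta D_j$ is $\delta U$ times the massive one-loop bubble:

$$\delta D_j(p)=\Big(\frac\gamma2p^2-\frac{11}3m_j^2\Big)\frac{\arctan(p/2m_j)}{4\pi p}\;w(p). \tag{26}$$

For $m_j\to0$ this becomes $\gamma|p|w/16$, which is the linear law. For $p<2m_j$ it is analytic in $p^2$.

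For a finite amount of expansion with $H\ll m$, we use the WKB solution of (12). Through second order in derivatives it is

$$|u_k|^2=\frac1{2\omega}+\frac{2A'+A^2}{16\omega^3}+\frac{(\mu^2)''}{16\omega^5}-\frac{5[(\mu^2)']^2}{64\omega^7}.$$

Integrating over $k$, and then solving (16), gives

$$D_j=-\frac\mu{4\pi}+\frac{6A'+3A^2+2B'+B^2}{96\pi\mu},\qquad \mathcal E_j=-\frac{\mu^3}{12\pi}+\frac{\mu\,(B^2+6AB-3A^2)}{96\pi}. \tag{27}$$

With (13), the shifts at leading order in $g$ and $H/m$ are

$$\Delta E=\frac{253-132\epsilon}{6912\,\pi}\,\frac{H^2}L\sum_jm_j,\qquad \Delta\rho=\frac{121}{3456\,\pi}\,\frac{H^2}L\sum_jm_j. \tag{28}$$

These are proportional to $\sqrt\zeta$. They therefore exceed the local $O(\zeta H^2\ell^2/L)$ corrections to (11) by an exponentially large factor.

Higher loops cannot restore a linear term. All their propagators are massive, so each order has a local covariant derivative expansion, and this contains no term with one derivative. Real quanta created when $m\sim H$ add a matter component, which relative to (28) falls as $(aH)^{-2}$.

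### B. The Friedmann equation

In de Sitter space with $H\ll\Lambda$, the Debye mass grows as $a^{5/6}$ and overtakes $H$ while the coupling is still weak. The linear regime therefore ends by itself. If the initial coupling is $\alpha_{\rm in}=g^2/4\pi$, then at leading logarithmic order it lasts for

$$\mathcal N\simeq\frac65\ln\frac H{m_{\rm in}}\simeq\frac{6\pi}{11N\alpha_{\rm in}}-\frac65\ln\frac\Lambda H \tag{29}$$

e-folds.

We now ask whether $\Delta\rho$ can sustain the expansion. Let $M$ be the reduced Planck mass, with $ML\gg1$ so that the geometry is classical. Inserting (25) at $\theta=\epsilon=0$ in $3M^2H^2=\Delta\rho$ gives the analogue of the attractor of [1]:

$$H_*=\frac{121N^2\zeta}{1008M^2},\qquad\frac{H_*}m\sim\gamma\,\frac{mL}{(ML)^2}\ll1. \tag{30}$$

This value lies far below the range (18), so it is not a solution.

There is no other de Sitter solution at weak coupling. For $H\gg m$, equations (16) and (19) give $\Delta\rho=O\big((\gamma m^2H+m^3)/L\big)$. For $H\sim m$ the mode integrals converge (Appendix A) and contain a single scale, so $\Delta\rho=O(m^3/L)$. For $H\ll m$ we have (28). In all three cases $\Delta\rho=O(mH^2/L)$, and so

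$$\frac{\Delta\rho}{3M^2H^2}=O\!\left(\frac{mL}{(ML)^2}\right)\ll1. \tag{31}$$

The perturbative terms add at most $O(1/M^2L^2)$ to this ratio.

## VI. Conclusion. Future Directions.

**Assumptions.** We used the established semiclassical description of deformed QCD at $NL\Lambda\ll1$, the one-loop trace anomaly, and effective field theory for $H\ell\ll1$. The metric is a prescribed FLRW background with one small periodic direction. The subtraction of [2] is needed as a physical hypothesis only in Section V B. No dependence on $H$ was assumed.

**Basic result.** In the range (18), the strange energy, the topological susceptibility and the $\theta$-dependent energy density have corrections linear in $H$. They are given by (21), (23) and (24). In this setting the third assumption of [1] becomes a derived result, with a known coefficient and with a time-dependent $H$ allowed.

**Other consequences.** The linear term needs an unscreened Coulomb field that reaches the Hubble distance. Topological sectors alone do not produce it. Once the field is screened, the even powers expected in [3] take over, with the coefficients (28). Also, in this model the linear term is not suppressed when $|\dot H|\sim H^2$, in contrast with the suppression adopted in [9, 10].

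**Open problems.** We have not derived (1) for the strongly coupled theory without a circle, and we have not obtained self-sustained inflation. Equation (31) excludes the latter at weak coupling. Continuity between small and large circles, invoked in [1], does not supply it either: at fixed $H\ll\Lambda$ the system leaves the linear regime before the coupling becomes strong. A working version of the scenario would need a mechanism that survives screening.

## Appendix A: Bound on the remainder.

We prove (19) by the standard iteration for Jost functions. Assume $|U(\eta_1)|\le\lambda/\eta_1^2$ for all $\eta_1\le\eta<0$. Write $u_k=e^{-ik\eta}h/\sqrt{2k}$, with $h\to1$ in the remote past. With $\tau=\eta-\eta_1$, equations (12) and (14) become

$$h(\eta)=1+\int_{-\infty}^\eta e^{ik\tau}\,\frac{\sin k\tau}k\,U(\eta_1)h(\eta_1)\,d\eta_1,\qquad D=\frac1{4\pi}\int_0^\infty dk\,(|h|^2-1). \tag{A1}$$

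Since $\tau\le|\eta_1|$, the factor $|\sin k\tau|/k$ is at most $\min(|\eta_1|,1/k)$. The $n$th iterate therefore obeys $|h_n|\le W^n/n!$. With $y=k|\eta|$,

$$W=\int_{-\infty}^\eta\min(|\eta_1|,1/k)\,|U|\,d\eta_1\le\begin{cases}\lambda(1-\ln y),&y\le1,\\ \lambda/y,&y\ge1.\end{cases} \tag{A2}$$

The first-order part of $|h|^2-1$ is $2\,{\rm Re}\,h_1=\int k^{-1}\sin(2k\tau)\,U\,d\eta_1$. The partial integrals of $\sin(2k\tau)/k$ over $k$ are uniformly bounded and tend to $\pi/2$. Since $U$ is integrable, dominated convergence gives the term $\frac18\int U\,d\eta_1$ in (19).

The rest of $|h|^2-1$ is bounded by $e^{2W}-1-2W$. Integrating separately over $y<1$ and $y>1$ gives

$$4\pi|\eta|\,|R|\le\Big(\frac{e^{2\lambda}}{1-2\lambda}-1-4\lambda\Big)+2\lambda^2e^{2\lambda}. \tag{A3}$$

The right side divided by $\lambda^2$ is a power series with positive coefficients, and it is below $14$ at $\lambda=1/20$. This proves (19).

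To control derivatives, set $v(s)=s^2\eta^2U(s\eta)$ for $s\ge1$. The estimates above show that $|\eta|D$ is a power series in the function $v$, convergent for $\sup|v|<1/2$, and that it depends on $\eta$ only through $v$. By Cauchy's estimate, a variation $\delta v$ changes $|\eta|R$ by $O(\lambda\sup|\delta v|)$, and the second variation is bounded.

Taking $\delta v$ to be the mass term gives the error in $D_j^{(1)}$ stated in (20). Applying $\eta\,d/d\eta$ once or twice gives the same accuracy for the derivatives used in Section IV C.

Finally, let $m/H$ take any finite value in de Sitter space. Since $\mu^2\propto|\eta|^{-11/3}$, the mass term adds to $W$ an amount that is bounded as $k\to0$ and is $O(1/k)$ at large $k$. The mode integrals therefore still converge, as used in Section V B.

## Appendix B: A circle of fixed length.

The estimate in Appendix A of [1] keeps $L$ fixed and lets two directions expand, so its geometry is $dS_3\times S^1$. Equations (11), (12) and (14)–(16) apply there too, now with $A=B=aH$.

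The de Sitter-invariant propagator is the continuation of the standard Green function on a three-sphere of radius $1/H$,

$$G_j(r)=\frac{H\sin[\nu_j(\pi-Hr)]}{4\pi\sin(\pi\nu_j)\sin(Hr)},\qquad\nu_j^2=1-\frac{m_j^2}{H^2}.$$

Removing $1/4\pi r$ at $r\to0$ gives $D_j/a=-(H/4\pi)\,\nu_j\cot\pi\nu_j$. Hence, in the Gaussian regime $H^3\ll\zeta$,

$$E=-\frac{N\zeta}L\cos\frac\theta N-\frac H{8\pi L}\sum_jm_j^2\,\nu_j\cot\pi\nu_j. \tag{B1}$$

For $H\ll m$ we have $H\nu_j\cot\pi\nu_j=\sqrt{m_j^2-H^2}$, up to relative terms of order $e^{-2\pi m_j/H}$. The expansion is even in $H$ and begins with

$$\Delta E=\frac{H^2}{16\pi L}\sum_jm_j. \tag{B2}$$

The relative correction $H/\zeta^{1/3}$ estimated in [1] for this limit is therefore absent.

This solution also checks (27). Equation (16) integrates to $\mathcal E_j=\mu^2D_j/3$. The second-order terms are then $H^2/8\pi m_j$ in $D_j/a$ and $m_jH^2/24\pi$ in $\mathcal E_j/a^3$. Both agree with (27) at $A=B=aH$.

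On $\mathbb H^3\times S^1$ with curvature $-\kappa^2$ and a small circle, the Green function is $\kappa\,e^{-r\sqrt{m_j^2+\kappa^2}}/(4\pi\sinh\kappa r)$. The same subtraction gives

$$E=-\frac{N\zeta}L\cos\frac\theta N-\frac1{8\pi L}\sum_jm_j^2\sqrt{m_j^2+\kappa^2}. \tag{B3}$$

The correction is linear for $\kappa\gg m$ and quadratic for $\kappa\ll m$. Ref. [7] ties the radius of the circle to $1/\kappa$, so it concerns a different regime. The linear term in (B3) has the opposite sign to (21). Thus even where both can be computed, the FLRW result cannot be obtained from the static one by replacing $\kappa$ with $H$.
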